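\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Mg}{\overline{M}_g}
\newcommand{\Mps}{\overline{M}_g^{ps}}
\newcommand{\Mcs}{\overline{M}_g^{cs}}
\newcommand{\Mhs}{\overline{M}_g^{hs}}
\newcommand{\FMg}{\overline{\mathcal M}_g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Hilb}{\mathrm{Hilb}_{g,2}}
\newcommand{\Chow}{\mathrm{Chow}_{g,2}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ex}{\operatorname{ex}}
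\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[A direct proof of the first flip]
{The first flip of the moduli space of stable curves:
a direct proof of bicanonical stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hassett and Hyeon on
bicanonical curves of genus $g\ge4$. The GIT quotients of their Chow
variety and Hilbert scheme are the log canonical models $\Mg(7/10)$ and
$\Mg(7/10-\epsilon)$, the cycle map induces the flip, and the
(semi)stable points are the c-(semi)stable and h-(semi)stable curves.
The new step is an elementary inequality that verifies the
Hilbert--Mumford criterion directly for the Chow point of every
c-semistable curve. Its case of equality shows that there are no other
semistable points, so no badly singular curve has to be destabilized.
\end{abstract}

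\maketitle
\tableofcontents

\section{Introduction}

The Hassett--Keel program approaches the canonical model of $\Mg$
through the varieties
\[
\Mg(\alpha)=\Proj\bigoplus_{n\ge0}
H^0\bigl(\FMg,\,n(K_{\FMg}+\alpha\delta)\bigr),
\]
and asks which curves they parametrize as $\alpha$ decreases from $1$.
At $\alpha=9/11$ elliptic tails are traded for cusps. The result is
Schubert's space $\Mps$ of pseudostable curves, which remains the model
for $7/10<\alpha\le9/11$ \cite{Sch,HH1}. Hassett and Hyeon \cite{HH2}
proved that the next step is a flip
\[
\xymatrix{
\Mg(\frac7{10}+\epsilon)\ar[dr]_-{\Psi}&&
\Mg(\frac7{10}-\epsilon)\ar[dl]^-{\Psi^+}\\
&\Mg(\frac7{10})&}
\]
which trades elliptic bridges for tacnodes. They obtained the two new
spaces as quotients of the Chow variety and the Hilbert scheme of
bicanonical curves, and found the stable and semistable points of both.

Their proof follows the indirect method of Mumford and Gieseker. Each
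unwanted kind of curve is destabilized. The remaining curves are then
shown to be semistable by semistable replacement, together with Gr\"obner
basis computations for three families of curves with automorphisms and a
study of their basins of attraction.

Here the argument runs in the opposite direction. We show directly that
every one-parameter subgroup has nonnegative Chow index on a
c-semistable curve. For a pseudostable curve, the index vanishes only
when the subgroup degenerates some elliptic bridges, and then the limit
is again c-semistable. Since $\Mps$ is proper, this accounts for the
whole semistable locus. Nonreduced curves, worse singularities and
non-bicanonical polarizations never enter. Hilbert stability is then
decided by an alternating sum along paths and cycles.

Several ingredients come from earlier work. Mumford \cite{Mu} proved the
stability of smooth curves by estimating a multiplicity, using
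Riemann--Roch and Clifford's theorem. The closest precedent for our
argument is that of Li and Wang \cite{LW}, who use Newton polygons on the
normalization to verify the criterion for nodal curves of sufficiently
large degree. What we add is a way of distributing the area of these
polygons (Definition~\ref{D:psi}) that is sharp in the bicanonical
degree and allows cusps and tacnodes. Applying Clifford's theorem on a
suitable subcurve is an idea of Gieseker and Morrison \cite{Gie}.
Computing indices by characters in place of Gr\"obner bases is due to
Alper, Fedorchuk and Smyth \cite{AFS}. The degeneration of an elliptic
bridge, the use of weights on deformation spaces, and the final
comparison of section rings are ideas from \cite{HH2}. We prove what we
need of them and use no result of that paper.

There is also a construction of the flip by good moduli spaces
\cite{AFSW,CTV}, which bypasses the Chow and Hilbert quotients. More
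recently, Tasin and Viviani \cite{TV} proved that, in this range of
$\alpha$, the smoothable $\Theta$-semistable Gorenstein curves lie in the
expected stacks. Neither approach determines the GIT semistable loci.

Section~\ref{S:results} states the results, and Sections~\ref{S:GIT}
and~\ref{S:curves} collect standard facts. The main inequality is in
Section~\ref{S:main}. Section~\ref{S:chains} treats elliptic chains. The
stability theorems are deduced in Section~\ref{S:proofs} and the flip in
Section~\ref{S:flip}. The supplementary lists of closed orbits in
\cite{HH2} are not needed, and we do not rederive them.

The ground field $k$ is algebraically closed of characteristic zero, and
$g\ge4$, as in \cite{HH2}. Curves are reduced and projective, and genus
means arithmetic genus.

\section{Results and outline of the proof}\label{S:results}

\subsection{Stability conditions for curves}

\begin{defn}
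A connected curve $C$ of genus $g$ is \emph{c-semistable} if its
singularities are nodes, ordinary cusps and tacnodes, $\omega_C$ is
ample, and no connected subcurve of genus one meets the rest of $C$ in a
single point. It is \emph{pseudostable} if, in addition, it has no
tacnodes.
\end{defn}

\begin{defn}
A \emph{link} in a c-semistable curve is a connected subcurve of genus
one that meets the rest in exactly two points, its \emph{ends}. An
\emph{elliptic bridge} is a link whose ends are nodes.

Let $E_1,\dots,E_r$ be links, no two with a common component, such that
$E_i$ has ends $z_{i-1},z_i$ and $z_1,\dots,z_{r-1}$ are tacnodes. They
form
\begin{itemize}
\item an \emph{elliptic chain} if $z_0$ and $z_r$ are nodes, possibly
equal;
\item a \emph{weak elliptic chain} if one of $z_0,z_r$ is a node and the
other a tacnode, or if $z_0=z_r$ is a tacnode.
\end{itemize}
\end{defn}

\begin{defn}
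A curve is \emph{c-stable} if it is pseudostable with no elliptic
bridge, \emph{h-semistable} if it is c-semistable with no elliptic
chain, and \emph{h-stable} if it is h-semistable with no weak elliptic
chain.
\end{defn}

\begin{rem}\label{R:trivial}
These notions do not change if we allow only links $E$ with
$\omega_E\simeq\cO_E$. Indeed, $\omega_E$ has degree zero and a nonzero
section. If it is nontrivial, it has negative degree on some component
$P$, which is then a smooth rational curve meeting
$E'=\overline{E\setminus P}$ in one node. As $E'$ meets the rest of $C$
at least twice, $P$ contains at most one end of $E$. As $\omega_C$ is
ample, $P$ contains an end which is a tacnode. Cutting a chain at
$P\cap E'$ and keeping the side of $E'$ gives an elliptic or weak
elliptic chain with fewer components, and an elliptic chain if we began
with one.

The definition of a chain in \cite{HH2} also asks that its dualizing
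sheaf, twisted by the two end points, be ample. This is automatic when
the $\omega_{E_i}$ are trivial, so our stability conditions agree with
theirs.
\end{rem}

\subsection{The theorems}

Put $N=3g-3$ and $G=\SL_N$. Let $\Hilb$ and $\Chow$ be the closures,
with reduced structure, of the loci of smooth bicanonical curves in the
Hilbert scheme and the Chow variety of $\bP^{N-1}$. Hilbert
(semi)stability refers to the $m$th Hilbert point for $m\gg0$. Set
\[
\Mcs=\Chow^{ss}\git G,\qquad \Mhs=\Hilb^{ss}\git G.
\]
The following three theorems are the main results of \cite{HH2}.

\begin{thm}\label{T:flip}
For small rational $\epsilon>0$ we have $\Mg(7/10)\simeq\Mcs$ and
$\Mg(7/10-\epsilon)\simeq\Mhs$. The natural map
$\Psi:\Mg(7/10+\epsilon)\to\Mg(7/10)$ is a small contraction, and the
morphism $\Psi^+:\Mhs\to\Mcs$ induced by the cycle map is its flip.
\end{thm}

The last assertion means that $\Psi^+$ is small and that the class
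$K+(7/10-\epsilon)\delta$ is $\Psi$-antiample and $\Psi^+$-ample.

\begin{thm}\label{T:chow}
The semistable (resp.\ stable) points of $\Chow$ are exactly the
bicanonically embedded c-semistable (resp.\ c-stable) curves.
\end{thm}

\begin{thm}\label{T:hilb}
The semistable (resp.\ stable) points of $\Hilb$ are exactly the
bicanonically embedded h-semistable (resp.\ h-stable) curves.
\end{thm}

We take as known the previous step of the program, which describes the
source of $\Psi$.

\begin{thm}[\cite{Sch}, {\cite[Theorems 1.1, 1.2 and \S4]{HH1}}]
\label{T:ps}
The stack $\cM^{ps}$ of pseudostable curves has a projective coarse
space $\Mps$. Replacing elliptic tails by cusps gives a morphism
$\mathcal T:\FMg\to\cM^{ps}$, and
\[
K_{\FMg}+\alpha\delta
=\mathcal T^*(K_{\cM^{ps}}+\alpha\delta)+(9-11\alpha)\delta_1 .
\]
For $7/10<\alpha\le9/11$ the class $K_{\cM^{ps}}+\alpha\delta$ is ample
on $\Mps$, and $\Mg(\alpha)=\Mps$.
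\end{thm}

\subsection{Outline}

A one-parameter subgroup gives a filtration $F^t$ of
$H^0(C,\omega_C^2)$. Let $e(t)$ be the degree of the moving part of
$F^t$. Up to a positive factor, the Chow index is
\[
\sum_t\bigl(3e(t)-4\dim F^t\bigr)
+(\text{one nonnegative term for each base point}).
\]
Some terms of the first sum may be negative. Lemma~\ref{L:newton}
distributes the contribution of each base point among the values of $t$.
Lemma~\ref{L:clifford} shows that every $t$ receives enough to cover its
deficit. The rest of the paper draws the consequences of these two
lemmas and of their cases of equality.

\section{Indices of Chow and Hilbert points}\label{S:GIT}

Let $V=H^0(\bP^{N-1},\cO(1))$. A one-parameter subgroup grades $V$; let
$F^t\subset V$ be the span of the vectors of weight at least $t$. We
allow all weights to be shifted by a constant, and call $F$
\emph{trivial} if they are all equal. The total weight of a filtration
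is
\[
\sum_t t\dim F^t/F^{t+1}
=\sum_{t\ge1}\dim F^t-\sum_{t\le0}\operatorname{codim}F^t .
\]

Let $X\in\Hilb$. Products of elements of $V$ define a filtration of the
homogeneous coordinate ring of $X$. Its Rees algebra
$\bigoplus_tF^tu^{-t}$ defines a $\Gm$-equivariant degeneration over
$\bA^1$ from $X$ to its \emph{limit} $X_0$. The coordinate $u$ on
$\bA^1$ has weight $-1$. Let $w(1)$ be the total weight of $V$, and
$w(m)$ that of $H^0(X,\cO(m))$ for $m\gg0$. The latter space has
dimension $(4m-1)(g-1)$, so the Hilbert--Mumford index of the $m$th
Hilbert point is
\begin{equation}\label{E:index}
\mu_m(X,F)=w(m)-\frac{m(4m-1)}3\,w(1).
\end{equation}
This is a polynomial in $m$ of degree at most two. Its coefficient of
$m^2$, denoted $\mu_\infty(X,F)$, is a positive multiple of the index of
the Chow point \cite[Proposition 2.11]{Mu}.

A point is semistable (resp.\ stable) if and only if its index is
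nonnegative (resp.\ positive) for every nontrivial $F$. The limit of a
semistable point is semistable if and only if the index is zero
\cite[Chapter 2]{GIT}. We also need the usual uniformity in $m$.

\begin{lemma}\label{L:uniform}
There is an $m_0$ such that, for $m\ge m_0$ and $X\in\Hilb$, the $m$th
Hilbert point of $X$ is semistable (resp.\ stable) if and only if the
polynomial \eqref{E:index} is eventually nonnegative (resp.\ positive)
for each nontrivial $F$.
\end{lemma}

\begin{proof}
Fix a maximal torus $T$ and an equivariant projective embedding of
$\Hilb$. Divide the space of cocharacters of $T$ into finitely many
pointed rational cones, on each of which the weights of the embedding
have a fixed order. On each closed maximal cone $\mu_m(X,\cdot)$ is
linear: it is given by the character of the polarization at the
$T$-fixed limit of $X$ under an interior cocharacter. So, for all large
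$m$ at once, it suffices to test the $G$-translates of $X$ against
generators $\rho$ of the finitely many rays. For each $\rho$, the
polynomial \eqref{E:index} depends only on the connected component of
the fixed locus of $\rho$ that contains the limit. Thus finitely many
polynomials occur, and we take $m_0$ beyond the roots of the nonzero
ones.
\end{proof}

\section{The locus of c-semistable curves}\label{S:curves}

\begin{prop}\label{P:U}
If $C$ is c-semistable, then $\omega_C^2$ is very ample and
$H^1(\omega_C^n)=0$ for $n\ge2$. The bicanonical c-semistable curves
form a smooth open subset $U\subset\Hilb$, in which the curves with a
cusp, a tacnode or two nodes have codimension at least two. The cycle
map $\varpi$ takes $U$ isomorphically onto an open subset of $\Chow$,
and $\varpi^{-1}\varpi(U)=U$.
\end{prop}

\begin{proof}
The vanishing follows from duality and the ampleness of $\omega_C$. By
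\cite[Theorem 1.1]{CFHR}, a line bundle is very ample if it has degree
at least $2\gamma+1$ on every connected subcurve of genus $\gamma$. If
such a subcurve meets the rest in a scheme of length $b$, then
$\omega_C^2$ has degree $4\gamma-4+2b$ on it. So we need
$\gamma+b\ge3$, and this holds by c-semistability.

The conditions on the singularities and on $\omega_C$ are open in
families. Given these, suppose that a family over a discrete valuation
ring is a union $\mathcal E\cup\mathcal D$, where the generic fibre of
$\mathcal E$ is connected of genus one and meets that of $\mathcal D$ in
one point. Locally $\mathcal E$ and $\mathcal D$ are divisors in a
regular threefold. Hence their special fibres are reduced, and
$\mathcal E\cap\mathcal D$ has no isolated points. So the special fibre
has a decomposition of the same kind, and c-semistability is open.

Deformations of a reduced curve with planar singularities are
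unobstructed and map smoothly onto those of its singular points.
Therefore the stack $\cM^c$ of c-semistable curves is smooth, smooth
curves are dense in it, and the codimension statement holds. The locus
$U$ is a $\mathrm{PGL}_N$-torsor over $\cM^c$. It is locally closed in
the Hilbert scheme, hence open in its closure $\Hilb$.

A point of $\Hilb$ with the same cycle as $C\in U$ contains $C$ and has
the same Hilbert polynomial, so it equals $C$. Thus $\varpi(U)$ is open
and $U\to\varpi(U)$ is proper and bijective. It remains to check
injectivity on tangent vectors. A nonzero section $v$ of the normal
bundle of $C$ is nonzero at some smooth point $x$. A general linear
space $\Pi$ of codimension two through $x$ meets $C$ only in the reduced
point $x$. Near $[\Pi]$, the Chow divisor in the Grassmannian is the
isomorphic image of the incidence variety, both for $C$ and for its
deformation by $v$. Its first-order displacement at $[\Pi]$ is the class
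of $v(x)$ modulo $T_xC+T_x\Pi$, which is nonzero.
\end{proof}

From now on we regard $U$ as an open subset of both $\Hilb$ and $\Chow$.

\section{The Chow index of a c-semistable curve}\label{S:main}

In this section $C\in U$, so that $V=H^0(C,\omega_C^2)$. We normalize
the filtration by $F^0=V\ne F^1$.

\subsection{Newton polygons}

Let $p$ be a point of the normalization $\widetilde C$. Put $c_p=0$ if
$p$ lies over a smooth point, $c_p=1$ over a node, and $c_p=2$ over a
cusp or tacnode. Then $\omega_C$ pulls back to
$\omega_{\widetilde C}(\sum c_pp)$. We call $p$ \emph{singular} if
$c_p>0$.

Let $\tau_p$ be the largest $t$ for which $F^t$ does not vanish
identically on the component of $p$. For $0\le t\le\tau_p$, let $a_p(t)$
be the least order of vanishing at $p$ of an element of $F^t$. This
function is nondecreasing, from $a_p(0)=0$ to
\[
n_p:=a_p(\tau_p).
\]
Only finitely many $n_p$ are nonzero. Put
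\[
v_p(j)=\#\{1\le t\le\tau_p: a_p(t)>j\},\qquad 0\le j\le n_p .
\]
Let $\hat v_p$ be the largest convex function on $[0,n_p]$ that is at
most $v_p$ at the integers, and let $A_p$ be its integral.

We recall Mumford's formula \cite[Theorem 2.9 and its proof]{Mu}. Let
$C_i$ be a component, of degree $d_i$, on which $\tau_p=\tau_i$. Its
contribution to $\lim w(m)/m^2$ is $d_i\tau_i$ minus half the
multiplicity of the ideal generated by the spaces $u^{\tau_i-t}F^t$,
$t\le\tau_i$, on $C_i\times\bA^1$. These contributions add, because the
Chow form of $C$ is the product of those of the $C_i$. The multiplicity
may be computed on the normalization. There, at $(p,0)$, the ideal is
generated by the monomials $\zeta^ju^{v_p(j)}$, where $\zeta$ is a local
coordinate at $p$. So its multiplicity is $2A_p$ (compare
\cite[\S2]{LW}), and
\[
\mu_\infty=\sum_id_i\tau_i-\sum_pA_p-\frac43\sum_{t\ge1}\dim F^t .
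\]
The moving part of $F^t$ has degree
$e(t)=\sum_{\tau_i\ge t}d_i-\sum_{\tau_p\ge t}a_p(t)$. Therefore
\begin{equation}\label{E:chow}
3\mu_\infty=\sum_{t\ge1}\bigl(3e(t)-4\dim F^t\bigr)
+\sum_p3\Bigl(\sum_{t=1}^{\tau_p}a_p(t)-A_p\Bigr).
\end{equation}

\begin{defn}\label{D:psi}
A point $p$ is \emph{deep} if $c_p>0$ and $n_p>2c_p$, or if $c_p=0$ and
$n_p>4$. To define $\psi_p(1),\dots,\psi_p(n_p)$, start from the
sequence
\[
1,\,2,\,1,\,2,\,\dots
\]
If $p$ is deep, subtract $2$ from the entry in position $\max(2,2c_p)$
and add $2$ to the last entry. Set $\psi_p(0)=0$.
\end{defn}

Over a node, for example, the sequences for $n_p=2,3,6$ are $(1,2)$,
$(1,0,3)$ and $(1,0,1,2,1,4)$. The alternating sequence is enough
wherever Riemann--Roch computes the number of sections. At a deep point
one of its entries is not needed there, and we move it to the end, where
Clifford's theorem needs it. In all cases
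\begin{equation}\label{E:psi}
\psi_p(j)\ge0,\qquad \psi_p(j)\equiv j\pmod 2,\qquad
\psi_p(1)+\dots+\psi_p(l)\le\tfrac32\,l .
\end{equation}

\begin{lemma}\label{L:newton}
If $n=n_p>0$, then
\[
3\Bigl(\sum_{t=1}^{\tau_p}a_p(t)-A_p\Bigr)
\ge\sum_{t=1}^{\tau_p}\psi_p(a_p(t)).
\]
If equality holds, then $n$ is even and $a_p$ takes each of the values
$1,\dots,n-2$; if moreover $n=2$, it takes the values $1$ and $2$
equally often.
\end{lemma}

\begin{proof}
Drop the index $p$ and put $f(j)=3j-\psi(j)$. The increments of $\psi$
are at most $1$, except for the last one at a deep point, which is at
most $3$. So $f$ is nondecreasing. By convexity,
\[
\hat v(x)=\sum_{l=1}^n\theta_l\max(l-x,0),\qquad\theta_l\ge0 .
\]
Here $\theta_n>0$, since $v(j)\ge1$ for $j<n$. Using \eqref{E:psi},
\begin{align*}
\sum_tf(a(t))&=\sum_{j=0}^{n-1}\bigl(f(j+1)-f(j)\bigr)v(j)
\ \ge\ \sum_{j=0}^{n-1}\bigl(f(j+1)-f(j)\bigr)\hat v(j)\\
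&=\sum_l\theta_l\bigl(f(1)+\dots+f(l)\bigr)
\ \ge\ \sum_l\theta_l\,\frac{3l^2}2\ =\ 3A .
\end{align*}

Suppose that equality holds. The last inequality of \eqref{E:psi} is
strict for odd $l$, so $\theta_l=0$ for odd $l$, and $n$ is even. Also
$v(j)=\hat v(j)$ whenever $f(j+1)>f(j)$, in particular for $j\le n-2$.
The value $j$ is taken $v(j-1)-v(j)$ times and $\hat v$ is strictly
decreasing, so $1,\dots,n-2$ all occur. If $n=2$, then $p$ is not deep,
and $v(0)=\hat v(0)=2\hat v(1)=2v(1)$.
\end{proof}

\subsection{One step of the filtration}

Fix $t\ge1$ with $F^t\ne0$. Write $a_p=a_p(t)$, and let $B$ be the set
of points $p$ with $\tau_p\ge t$ and $a_p>0$.

Take the union of the components of $C$ on which $F^t$ is not
identically zero, and modify it at the base points of $F^t$ as follows.
At a tacnode where $a_p=1$ on one branch, and hence on both, blow up
once to get a node. At every other base point, normalize. Call the
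resulting curve $Y$. On $Y$, the space $F^t$ generates a line bundle $M$
of degree $e(t)$. For a subcurve $\Gamma\subset Y$, let $B_\Gamma$ be
the set of points of $B$ whose component belongs to $\Gamma$.

The pullbacks of $\omega_C$ and $\omega_Y$ to the normalization of $Y$
differ by the divisor $\sum_{p\in B}\min(c_p,a_p)\,p$. Hence those of
$M$ and $\omega_Y^2$ differ by $\sum_{p\in B}\kappa_pp$, where
\[
\kappa_p=2\min(c_p,a_p)-a_p .
\]
If $a_p\ge2c_p$, then $\kappa_p\le0$. Otherwise $(c_p,a_p)$ is $(1,1)$,
$(2,1)$, $(2,2)$ or $(2,3)$, and $\kappa_p$ is $1$, $1$, $2$ or $1$.
Thus
\begin{equation}\label{E:kappa}
\kappa_p\le\psi_p(a_p).
\end{equation}

Let $\Gamma\subset Y$ be a connected subcurve of genus $\gamma$, meeting
the rest of $Y$ in a scheme of length $b$, and let $e=\deg M|_\Gamma$.
Comparing degrees gives
\begin{equation}\label{E:degree}
\sum_{p\in B_\Gamma}\kappa_p=e-2b+4(1-\gamma).
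\end{equation}
Since $M$ is globally generated and has a section vanishing to order
exactly $n_p-a_p$ at $p$, we also have
\begin{equation}\label{E:gap}
n_p-a_p\le e\qquad(p\in B_\Gamma).
\end{equation}

Let $Z\subset Y$ be the union of the components on which some section of
$\omega_Y\otimes M^{-1}$ is not identically zero. We call the connected
components of $Z$ \emph{special}. A section of $\omega_Y$ that vanishes
off $Z$ is a section of $\omega_Z$. So duality gives
$h^1(Y,M)=\sum h^1(\Gamma,M)$, the sum running over the special
$\Gamma$. For these put
\[
\ex(\Gamma)=4h^0(\Gamma,M)-3e-2b,\qquad
S(\Gamma)=\sum_{p\in B_\Gamma}\psi_p(a_p).
\]
By \eqref{E:degree} and Riemann--Roch,
$\ex(\Gamma)=\sum_{B_\Gamma}\kappa_p+4h^1(\Gamma,M)$. In the same way
$4h^0(Y,M)-3e(t)=\sum_B\kappa_p+4h^1(Y,M)$. Hence
\begin{equation}\label{E:split}
4h^0(Y,M)-3e(t)=\sum_{p\in B\setminus B_Z}\kappa_p
+\sum_{\Gamma\text{ special}}\ex(\Gamma).
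\end{equation}

On a special $\Gamma$ there is a section $\varphi$ of
$\omega_\Gamma\otimes M^{-1}$ with finitely many zeros. So
$0\le e\le2\gamma-2$, and $\gamma\ge1$. Together with a section of $M$
that is nonzero at those zeros, $\varphi$ gives an exact sequence
\[
0\to\cO_\Gamma\to M\oplus(\omega_\Gamma\otimes M^{-1})
\to\omega_\Gamma\to0 .
\]
Thus $h^0(\Gamma,M)+h^1(\Gamma,M)\le1+\gamma$, which is Clifford's
inequality $h^0(\Gamma,M)\le e/2+1$. It rules out $e=1$, because $M$ is
globally generated, and it gives $\ex(\Gamma)<0$ for $e=3$. We conclude
that
\begin{equation}\label{E:excess}
\begin{gathered}
\ex(\Gamma)\le4-e-2b,\\
\ex(\Gamma)\le0\quad\text{unless }(e,b)=(2,0),\ (0,1)\text{ or }(0,0).
\end{gathered}
\end{equation}

\begin{lemma}\label{L:clifford}
We have
\[
4\dim F^t-3e(t)\le\sum_{p\in B}\psi_p(a_p).
\]
If equality holds, then $F^t=H^0(Y,M)$, $\kappa_p=\psi_p(a_p)$ for all
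$p\in B\setminus B_Z$, and $\ex(\Gamma)=S(\Gamma)$ for every special
$\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{E:kappa} and \eqref{E:split}, it suffices to prove
$\ex(\Gamma)\le S(\Gamma)$ in the three cases listed in
\eqref{E:excess}. In each of them $S(\Gamma)$ is even, because
$\psi_p(a_p)\equiv a_p\equiv\kappa_p\pmod2$ and the right side of
\eqref{E:degree} is even.

\emph{Suppose $(e,b)=(2,0)$ or $(0,1)$.} Then $\ex(\Gamma)\le2$, so we
need only $S(\Gamma)>0$. By \eqref{E:degree},
$\sum_{B_\Gamma}\kappa_p\equiv2\pmod4$. Choose $p\in B_\Gamma$ with
$\kappa_p\ne0$. If $\psi_p(a_p)=0$, then $p$ is deep and
$a_p=\max(2,2c_p)$. For singular $p$ this gives $\kappa_p=0$, and for
nonsingular $p$ it gives $n_p-a_p\ge3$, contrary to \eqref{E:gap}. So
$\psi_p(a_p)>0$.

\emph{Suppose $(e,b)=(0,0)$.} Then $\ex(\Gamma)\le4$, so we must exclude
$S(\Gamma)\le2$. By \eqref{E:gap}, $a_p=n_p$ on $B_\Gamma$. Now
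$\psi_p(n_p)\ge1$, and $\psi_p(n_p)\ge3$ if $p$ is deep. So if
$S(\Gamma)\le2$, then $B_\Gamma$ has no deep point, and it consists of
at most one point or of two points with odd $a_p$. Consequently
$\kappa_p\ge0$ at its singular points and $\kappa_p\ge-4$ at the others,
and both bounds are strict when there are two points. Compare this with
\[
\sum_{p\in B_\Gamma}\kappa_p=4(1-\gamma)\le0 .
\]
\begin{itemize}
\item If there are two singular points, the sum is positive, which is
impossible.
\item If there is exactly one, the sum is at least $-2$, so $\gamma=1$.
As $b=0$, the map $\Gamma\to C$ is an open immersion away from that
point. If the point lies over a cusp, then $g=2$. Otherwise $\Gamma$ is
a subcurve of genus one meeting the rest of $C$ in a single point. Both
are excluded.
\item If there is none, then $\Gamma=C$ and $4(1-g)\ge-6$, which is
false.\qedhere
\end{itemize}
\end{proof}

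Substituting Lemmas~\ref{L:newton} and~\ref{L:clifford} in
\eqref{E:chow} gives the main inequality.

\begin{prop}\label{P:main}
For every $C\in U$ and every $F$ we have $\mu_\infty(C,F)\ge0$. If
$\mu_\infty(C,F)=0$, then equality holds in Lemma~\ref{L:newton} for all
$p$ and in Lemma~\ref{L:clifford} for all $t$.\qed
\end{prop}

\subsection{The case of equality}

\begin{eg}\label{Ex:bridge}
Let $C$ be pseudostable. Choose elliptic bridges $E$, no two with a
common component, with ends $p_E,q_E$. Choose integers $\ell_E>0$. Put
$F^0=V$ and
\begin{equation}\label{E:bridge}
F^t=\bigoplus_EH^0\bigl(E,\ \omega_C^2|_E(-\lceil t/\ell_E\rceil
(p_E+q_E))\bigr),\qquad t\ge1 .
\end{equation}
We claim that the limit $C_0$ lies in $U$.

By Remark~\ref{R:trivial}, $\omega_E$ is trivial. The pencil
$|p_E+q_E|$ presents $E$ as a double cover $y^2=Q(x)$, with $Q$ a monic
quartic and the ends at infinity. With $\eta=dx/y$, the sections
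$\eta^2,x\eta^2,x^2\eta^2,y\eta^2$ form a basis of
$H^0(E,\omega_C^2)$ and vanish to orders $2,1,0,0$ at the ends. In
$C\times\bA^1$, replace each $E\times\bA^1$ by the family
\[
y'^2=u^{4\ell}Q(x'/u^{\ell}),\qquad
x'=u^\ell x,\quad y'=u^{2\ell}y,\quad\ell=\ell_E .
\]
The corresponding basis for this family is
$u^{-2\ell}\eta^2,\ u^{-\ell}x\eta^2,\ x^2\eta^2,\ y\eta^2$. So the
module of relative bicanonical forms is $\bigoplus F^tu^{-t}$.

In the special fibre each $E$ becomes $y'^2=x'^4$, a pair of rational
curves meeting in a tacnode. This fibre is c-semistable. Indeed, a
subcurve of genus one attached at a single node would give one in $C$.
A subcurve of genus one attached at a single new tacnode would give one
attached at a node, on removing the adjacent rational curve. By
Proposition~\ref{P:U} the family is bicanonically embedded, so its
special fibre is $C_0$.
\end{eg}

\begin{prop}\label{P:equality}
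If $C$ is pseudostable and $\mu_\infty(C,F)=0$, then $F$ has the form
\eqref{E:bridge}. In particular $C_0\in U$, and $F$ is trivial if $C$ is
c-stable.
\end{prop}

\begin{proof}
We use the equality statements of both lemmas. Since $C$ has no
tacnodes, $\kappa_p=2c_p-a_p$.

\emph{Step 1: every $n_p$ is $0$ or $2$.} Otherwise some $n=n_p$ is even
and at least $4$. Choose $t$ with $a_p=n-3$, so that $\psi_p(a_p)=1$. If
$p$ lay on a special $\Gamma$, then $e\ge3$ by \eqref{E:gap}, and
$\ex(\Gamma)\le0<S(\Gamma)$. So it does not, and $\kappa_p=1$. This says
that $n=2c_p+2$, and hence $p$ is deep.

Now take $t=\tau_p$. Then $\psi_p(a_p)=4$ and $\kappa_p=-2$, so $p$ lies
on a special $\Gamma$ with $\ex(\Gamma)=S(\Gamma)\ge4$. Thus $e=b=0$ and
$S(\Gamma)=4$. Any other point $q\in B_\Gamma$ would contribute
$\psi_q(n_q)>0$, so $B_\Gamma=\{p\}$. Then \eqref{E:degree} reads
$-2=4(1-\gamma)$, which is absurd.

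\emph{Step 2: the points with $n_p=2$ are ends of bridges.} By Step 1,
$\psi_q(a_q)=a_q$ for all $q$. Let $n_p=2$. The function $a_p$ takes
each of the values $1,2$ the same number $\ell_p>0$ of times. In
particular $p$ does not lie over a cusp. Take the first $t$ with
$a_p=2$. Then $\kappa_p\le0<\psi_p(a_p)$, so $p$ lies on a special
$\Gamma$, and
\[
\deg\omega_C^2|_\Gamma=e+S(\Gamma)=e+\ex(\Gamma)\le4-2b .
\]
The image $E\subset C$ of $\Gamma$ is connected of genus at least
$\gamma\ge1$. On such a subcurve $\omega_C^2$ has degree at least $4$,
with equality only for an elliptic bridge. So $E$ is a bridge,
$\Gamma\simeq E$, $b=0$ and $e=0$. As $b=0$, both ends of $E$ belong to
$B_\Gamma$. As $e=0$, every $q\in B_\Gamma$ has $a_q=n_q=2$. Since
$S(\Gamma)=4$, the set $B_\Gamma$ consists of the two ends, say $p$ and
$q$.

The restriction $F^t|_E$ is spanned by one section, with divisor
$2p+2q$. So it stays the same, and $E$ remains a connected component of
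$Y$, up to $t=\tau_p$; afterwards it is zero. Hence $\ell_q\ge\ell_p$,
and the bridge obtained from $q$ is again $E$. By symmetry
$\ell_p=\ell_q=:\ell_E$. For the same reason, distinct bridges obtained
in this way have no common component.

\emph{Step 3.} Divide $C$ into these bridges and the remaining
irreducible components. For each piece, let $\sigma$ be the last $t$ for
which $F^t$ has no base point on it. For $t>\sigma$, the space $F^t$
vanishes at both ends of the piece if it is one of the bridges, and on
the whole piece otherwise. So adjacent pieces have the same $\sigma$,
and $\sigma$ is constant. If $\sigma\ge1$, then $F^1$ has no base point,
and $F^1=H^0(Y,M)=V$, contrary to our normalization. So $\sigma=0$, and
the equalities $F^t=H^0(Y,M)$ are \eqref{E:bridge}.
\end{proof}

\section{Elliptic chains and one-parameter subgroups}\label{S:chains}

\subsection{From a chain to a filtration}

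\begin{prop}\label{P:chain}
Let $C\in U$. If $C$ has an elliptic chain, then some $F$ has
$\mu_m(C,F)\le1-m$ for $m\gg0$. If $C$ has a weak elliptic chain, then
some nontrivial $F$ has $\mu_m(C,F)\le0$ for $m\gg0$.
\end{prop}

\begin{proof}
By Remark~\ref{R:trivial} we may assume that the links $E_1,\dots,E_r$
have trivial dualizing sheaves. Let $\Sigma$ be the set of tacnodes
among their ends, and $s=\#\Sigma$. Then $s=r-1$ for an elliptic chain
and $s=r$ for a weak one. For $n\ge2$, let
$F_n^t\subset H^0(\omega_C^n)$ consist of the sections that
\begin{itemize}
\item vanish to order at least $n+t$ on both branches at each point of
$\Sigma$, and
\item if $t>0$, vanish off the chain, and to order at least $t$ at its
nodal ends.
\end{itemize}
Clearly $F_n^t\cdot F_{n'}^{t'}\subset F_{n+n'}^{t+t'}$.

For $t\ge1$ we have
$F_n^t=\bigoplus_iH^0(E_i,\cO((n-t)(z_{i-1}+z_i)))$. Each summand has
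dimension $2(n-t)$ for $t<n$, dimension $1$ for $t=n$, and is zero for
$t>n$. So $\sum_{t\ge1}\dim F_n^t=r(n^2-n+1)$.

Vanishing to order $a$ on both branches of a tacnode imposes one
condition if $a=1$, and $2a-2$ conditions if $a\ge2$. For $a\le n$ the
conditions at the points of $\Sigma$ are independent. To see this, let
$\nu:C'\to C$ be the normalization at $\Sigma$, and let $D$ be the
reduced preimage of $\Sigma$. We need $H^1(\omega_{C'}(D)^n)=0$. The
bundle $\omega_{C'}(D)=\nu^*\omega_C(-D)$ is nef: use the first
expression on components containing at least two points of $D$, and the
second on the others. The dual of our $H^1$ is the space of sections of
$\omega_{C'}(D)^{2-n}\otimes\nu^*\omega_C^{-1}$, which has negative
degree on every component. Hence
$\sum_{t\le0}\operatorname{codim}F_n^t=s(n^2-n+1)$.

So $F_n$ has total weight $(r-s)(n^2-n+1)$. Take $F=F_2$, which is
nontrivial. The filtration it induces in degree $m$ is contained in
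$F_{2m}$. Therefore
\[
\mu_m(C,F)\le(r-s)\bigl(4m^2-2m+1-m(4m-1)\bigr)=(r-s)(1-m).\qedhere
\]
\end{proof}

\subsection{From a filtration to a chain}

\begin{prop}\label{P:graph}
Let $C\in U$, and let $F$ be a nontrivial filtration whose limit $C_0$
lies in $U$. If $C$ is h-semistable (resp.\ h-stable), then
$\mu_m(C,F)\ge0$ (resp.\ $>0$) for $m\gg0$.
\end{prop}

\begin{proof}
\emph{Step 1: the action on $C_0$.} Since $C_0$ is connected and spans
$\bP^{N-1}$, the group $\Gm$ acts nontrivially on it. Call a component a
\emph{bead} if it is not fixed pointwise. The normalization of a bead is
$\bP^1$, and all its singular points are among $0,\infty$. By
c-semistability and $g\ge4$, a bead is smooth and meets the rest of
$C_0$ in two points, at least one of which is a tacnode.

For a branch $p$ at a singular point, define its \emph{weight} $\xi_p$
to be minus the weight of a local coordinate $\zeta$. It is nonzero
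exactly on beads, and the two such branches on a bead have opposite
weights. The two branches at a tacnode $z$ have the same tangent line,
hence the same weight $\xi_z$.

\emph{Step 2: the index.} For $n\ge2$ consider the exact sequence
\[
0\to H^0(\omega_{C_0}^n)\to H^0(\widetilde C_0,\nu^*\omega_{C_0}^n)
\to H^0\bigl(\omega_{C_0}^n\otimes(\nu_*\cO/\cO)\bigr)\to0,
\]
where $\nu$ is the normalization. On a bead, the middle term has a basis
of forms $\zeta^j(d\zeta/\zeta)^n$. So its nonzero weights are
$\xi_z,2\xi_z,\dots,n\xi_z$, once for each branch of each tacnode $z$ on
a bead. The last term has weights $n\xi_z$ and $(n-1)\xi_z$ at a tacnode
$z$, and weight zero at nodes and cusps. Thus $H^0(\omega_{C_0}^n)$ has
total weight $(n^2-n+1)\sum_z\xi_z$. The actions on $\cO(1)$ and
$\omega_{C_0}^2$ differ by a character, which does not affect
\eqref{E:index}. We get
\begin{equation}\label{E:character}
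\mu_m(C,F)=(1-m)\sum_{z\text{ tacnode of }C_0}\xi_z .
\end{equation}

\emph{Step 3: singularities that persist in $C$.} Call a node of $C_0$
with branches $p,q$ \emph{rigid} if $\xi_p+\xi_q\le0$, and a tacnode $z$
\emph{rigid} if $\xi_z\le0$. Near such a point, our degeneration is
formally induced by an equivariant map to the versal deformation
\cite{Pi}, namely
\[
\zeta\zeta'=s\qquad\text{or}\qquad
y^2=\zeta^4+s_2\zeta^2+s_3\zeta+s_4 .
\]
Here $s$ has weight $-\xi_p-\xi_q\ge0$, and $s_i$ has weight
$-i\xi_z\ge0$. Nonzero homogeneous elements of $uk[[u]]$ have negative
weight. So the parameters map to zero, and a rigid singularity deforms
trivially over $k[[u]]$.

Normalizing along any set of the resulting sections gives a flat proper
family with reduced fibres. Its fibres have the same number of connected
components. Hence a link of $C_0$ with rigid ends is the limit of a link
of $C$ whose ends lie on the corresponding sections.

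\emph{Step 4: each tacnode $z$ of positive weight lies in such a link.}
Follow either branch of $z$ along its bead, to the branch of weight
$-\xi_z$. If the singular point there is rigid, stop. Otherwise it is a
node whose other branch has weight greater than $\xi_z$. In that case
follow the next bead as well; it ends in a tacnode of weight less than
$-\xi_z$, which is rigid. The two stopping points are distinct, since
otherwise these beads would make up $C_0$ and $g$ would be at most $3$.

The beads we have traversed form a link. Its ends are rigid, and each is
a node or a tacnode of weight at most $-\xi_z$. Every bead in it
determines $z$, through its branch of positive weight. So different $z$
give links without common components. Let $E_z$ be the corresponding
link of $C$.

\emph{Step 5: the sign.} Form a graph whose vertices are the tacnodes of
$C_0$ of nonzero weight. It is nonempty by Step 1. Join each positive
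vertex $z$ to the tacnodal ends of its link. Signs alternate along
edges, each vertex has valence at most two, and the two weights on an
edge have sum at most zero. A connected component is of one of three
kinds.
\begin{enumerate}
\item A path whose end vertices are both positive, possibly a single
vertex. Its links $E_z$ form an elliptic chain in $C$.
\item A path with end vertices of opposite signs, or a cycle. Its links
form a weak elliptic chain in $C$. Its vertices can be paired along
edges, so its total weight is at most zero.
\item A path whose end vertices are both negative, possibly a single
vertex. Pairing along edges leaves one negative vertex, so its total
weight is negative.
\end{enumerate}
If $C$ is h-semistable, the first kind does not occur, and
$\sum\xi_z\le0$. If $C$ is h-stable, only the third kind occurs, and
$\sum\xi_z<0$. Now apply \eqref{E:character}.
\end{proof}

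\section{Proofs of the stability theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:chow}]
By Proposition~\ref{P:main}, $U\subset\Chow^{ss}$. By
Proposition~\ref{P:equality}, c-stable curves are stable. Restricting
the quotient map to pseudostable curves gives a morphism
\begin{equation}\label{E:Psi}
\Psi:\Mps\to\Mcs .
\end{equation}
It is dominant and its source is proper, so it is surjective.

Let $x\in\Chow^{ss}$, and choose a pseudostable $C\in U$ with the same
image in $\Mcs$. The closures of their orbits meet in an invariant
affine open subset of $\Chow^{ss}$. We use the theorem of Kempf
\cite[Theorem 1.4]{Ke}: if a closed invariant subset of an affine
$G$-variety meets the orbit closure of a point, then it contains the
limit of that point under a one-parameter subgroup. So some limit $C_0$
of $C$ has a semistable Chow point lying in $\overline{Gx}$. The index
is then zero, and $C_0\in U$ by Proposition~\ref{P:equality}. Since $U$
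is open and invariant, $x\in U$.

If $x$ is stable, its fibre over $\Mcs$ is a single orbit, so $x$ is
pseudostable. It has no elliptic bridge, for Proposition~\ref{P:chain}
would give a nontrivial $F$ with $\mu_\infty\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hilb}]
We use Lemma~\ref{L:uniform}. A Hilbert semistable point has
$\mu_\infty\ge0$ for all $F$. So it is Chow semistable, and it lies in
$U$ by Theorem~\ref{T:chow} and Proposition~\ref{P:U}. By
Proposition~\ref{P:chain} it is h-semistable, and it is h-stable if it
is Hilbert stable.

Conversely, let $C$ be h-semistable (resp.\ h-stable), and let $F$ be
nontrivial. If $\mu_\infty(C,F)>0$, then $\mu_m(C,F)>0$ for $m\gg0$.
Otherwise $\mu_\infty(C,F)=0$. Then the limit $C_0$ is Chow semistable,
so it lies in $U$, and Proposition~\ref{P:graph} gives
$\mu_m(C,F)\ge0$ (resp.\ $>0$) for $m\gg0$.
\end{proof}

\section{The quotients as log canonical models}\label{S:flip}

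\begin{proof}[Proof of Theorem~\ref{T:flip}]
Let $U^h\subset U$ and $\cM^h\subset\cM^c$ be the h-semistable loci. By
Theorems~\ref{T:chow} and~\ref{T:hilb}, $\Mcs$ and $\Mhs$ are good
quotients of the smooth varieties $U$ and $U^h$. In particular they are
normal. The inclusion $U^h\subset U$ induces $\Psi^+$.

\emph{Section rings.} Let $\cM^\circ$ be the stack of nodal c-stable
curves. It is open in $\FMg$, and its complement in each of the smooth
stacks $\cM^{ps}$, $\cM^h$, $\cM^c$ has codimension at least two, by
Proposition~\ref{P:U}. So the class
\[
D_\alpha=K+\alpha\delta=13\lambda-(2-\alpha)\delta
\]
(see \cite{HM}) extends uniquely from $\cM^\circ$ to these three stacks,
and so do the sections of its multiples. For $\alpha\le9/11$ and
divisible $n$, Theorem~\ref{T:ps} gives inclusions
\[
H^0(\cM^{ps},nD_\alpha)\subset H^0(\FMg,nD_\alpha)
\subset H^0(\cM^\circ,nD_\alpha),
\]
which are therefore equalities. Thus $\Mg(\alpha)$ is the Proj of the
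section ring of $D_\alpha$ on any of these stacks. If $D_\alpha$
descends to an ample class on $\Mcs$ or on $\Mhs$, that quotient is
$\Mg(\alpha)$.

\emph{Polarizations.} Let $\pi$ be the universal curve and
$\lambda_n=\det\pi_*\omega_\pi^n$. By \cite[Theorem 5.10]{Mu},
$\lambda_n=(6n^2-6n+1)\lambda-\binom n2\delta$ on $\cM^\circ$, hence on
$\cM^c$. Over $U$ we have $\cO(1)=\omega_\pi^2\otimes\pi^*L$ for a
linearized line bundle $L$. Taking determinants in
$V\otimes\cO_U=\pi_*\cO(1)$ gives $L=-\lambda_2/N$ as an equivariant
rational class. So the $m$th Hilbert polarization $\det\pi_*\cO(m)$ is
\[
\lambda_{2m}-\frac{m(4m-1)}3\lambda_2
=\frac{m-1}3\bigl((20m-3)\lambda-2m\delta\bigr).
\]
This is a positive multiple of $D_{\alpha_m}$, where
\[
\alpha_m=\frac7{10}-\frac{39}{200m-30}.
\]
The Chow polarization is a positive multiple of the coefficient of $m^2$
\cite[Theorem 4]{KM}, hence of $10\lambda-\delta$, hence of $D_{7/10}$.

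So $D_{7/10}$ descends to an ample class on $\Mcs$, and its pullback to
$\Mhs$ is nef. For a fixed large $m$, the class $D_{\alpha_m}$ descends
to an ample class on $\Mhs$. By taking convex combinations, so does
$D_\alpha$ for every rational $\alpha\in[\alpha_m,7/10)$. This proves
the two isomorphisms. It also identifies \eqref{E:Psi} with the natural
map $\Mg(7/10+\epsilon)\to\Mg(7/10)$.

\emph{The flip.} Let $W\subset\Mcs$ be the open set of stable orbits.
Its preimage in $U$ is the c-stable locus, which is contained in both
the pseudostable and the h-semistable locus. So $\Psi$ and $\Psi^+$ are
isomorphisms over $W$. A divisor of $\Mps$ or $\Mhs$ is Cartier at its
general point, so its preimage contains a divisor of an open subset of
$U$. The curves that are not c-stable have codimension at least two.
Hence every such divisor meets $W$, and both morphisms are small.

Finally, $D_{7/10-\epsilon}$ is ample on $\Mhs$. On $\Mps$ we have
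\[
-D_{7/10-\epsilon}=D_{7/10+\epsilon}-2\Psi^*D_{7/10},
\]
which is $\Psi$-ample by Theorem~\ref{T:ps}. So $\Psi^+$ is the flip of
$\Psi$.
\end{proof}

\begin{coro}
The exceptional locus of $\Psi$ consists of the curves with an elliptic
bridge, and that of $\Psi^+$ of the classes of curves with a tacnode.
\end{coro}

\begin{proof}
These loci are the preimages of $\Mcs\setminus W$. Let $x\notin W$. By
Example~\ref{Ex:bridge}, varying a bridge does not change the image
under $\Psi$, so $\Psi^{-1}(x)$ has positive dimension at each point.
Suppose that $(\Psi^+)^{-1}(x)$ had an isolated point. By Zariski's main
theorem, $\Psi^+$ would be an isomorphism over a neighbourhood of $x$,
and $D_{7/10-\epsilon}$ would be $\bQ$-Cartier there. Since $\Psi$ is
small, this class would then be numerically trivial on $\Psi^{-1}(x)$.
But it is $\Psi$-antiample.
\end{proof}

\end{document}
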